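\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\HT}[1]{\mathbb{H}^{#1}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\inv}{\mathbf{Inv}}
\newcommand{\cov}{\mathbf{Cov}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\zb}{\overline{z}}
\newcommand{\ov}[1]{\overline{#1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

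\begin{document}

\title[Minimal integrity bases without cleaning]{Minimal integrity bases for 2D constitutive laws:\protect\\ a short proof, without cleaning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the integrity basis theorems of Desmorat, Olive, Auffray, Desmorat and Kolev, for all real representations of $\SO(2)$ and $\OO(2)$. In the isotropic case, these authors obtain a generating set and make it minimal by a cleaning algorithm, which relies on Hilbert series and rank computations. Our argument yields the minimal basis directly and in closed form. A product of imaginary parts of two irreducible monomials is superfluous exactly when these monomials have divisors of the same nonzero weight. The only tools are Lagrange's identity for four plane vectors and the comparison of coefficients. The products previously selected by computer for viscoelasticity, piezoelectricity and twelfth-order fabric tensors are recovered by hand.
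\end{abstract}

\maketitle

\begin{scriptsize}
  \setcounter{tocdepth}{2}
  \tableofcontents
\end{scriptsize}

\section{Introduction}
\label{sec:intro}

The properties of a material do not depend on the frame in which its constitutive tensors are written. In two dimensions, they are therefore described by invariants of the rotation group $\SO(2)$ (\emph{hemitropic invariants}) or of the orthogonal group $\OO(2)$ (\emph{isotropic invariants}). A basic problem is to generate all polynomial invariants by a finite list with no redundant member, called a \emph{minimal integrity basis}.

Let us recall what is known. Complex variables were applied to plane elasticity by Verchery~\cite{Ver1982} and Vianello~\cite{Via1997}. In these variables, hemitropic invariants are generated by the monomials attached to the irreducible solutions of one linear Diophantine equation (see~\cite[Section 1.4]{Stu2008}). One passes from $\SO(2)$ to $\OO(2)$ by keeping the generators which are even under a reflection, together with the pairwise products of the odd ones. This rule holds for any subgroup of index two of a compact Lie group~\cite[Theorem 3.2]{BM2013}, but most of the products it creates are usually redundant.

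Minimal bases for arbitrary representations were obtained by Desmorat, Olive, Auffray, Desmorat and Kolev~\cite{DOADK}. Their main results are a minimal basis for $\SO(2)$~\cite[Theorem 5.3]{DOADK} and a generating set for $\OO(2)$~\cite[Theorem 5.5]{DOADK}, deduced from the former with the Reynolds operator. Three more steps lead to a minimal isotropic basis. The dimensions of the multi-homogeneous components are derived from the Molien--Weyl formula~\cite[Appendix C]{DOADK}. A \emph{cleaning algorithm} compares them with ranks, one multi-degree after another~\cite[Section 6]{DOADK}. Scalars and pseudo-scalars are then restored by a separate theorem~\cite[Theorem 5.9]{DOADK}. Recently, Liu and Kileel~\cite[Corollary 4.2]{LK2026} have recovered generating sets for $\OO(2)$ within a general framework, in which minimal generators are also extracted by an algorithm.

Our goal is to replace this chain by one elementary argument, which proves generation and minimality together. We keep the complex monomials and the parity rule, and change three things.
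\begin{enumerate}
  \item Each pseudo-scalar $\xi$ is replaced by the variable $i\xi$. The reflection then acts on all monomials by complex conjugation. The six families of isotropic generators of~\cite{DOADK} merge into two, and the parity rule amounts to taking the real part of a product.
  \item Redundant products are removed by a single formula, Lagrange's identity.
  \item When this formula does not apply, the monomials involved factor in only one way, and minimality is read off from their coefficients.
\end{enumerate}
No Haar measure, Hilbert series, multi-grading or rank computation is needed, and no result of invariant theory is assumed. The conclusion, theorem~\ref{thm:O2}, is moreover sharper, since it describes the output of the cleaning algorithm for every representation. We have not found this description in the literature. The identity itself is classical: it is Weyl's relation between determinants and scalar products of vectors~\cite{Wey1997}, applied here to monomials. The idea of proving an invariant redundant by regrouping the factors of a monomial has been used by Cziszter and Domokos~\cite{CD2014} to bound degrees for finite groups of dihedral type.

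The paper is organized as follows. Coordinates and monomials are introduced in section~\ref{sec:representations}, and invariant algebras in section~\ref{sec:invariants}. The main theorems are stated and proved in section~\ref{sec:bases}, then applied to constitutive laws in section~\ref{sec:applications}. The classical finiteness of the set of irreducible monomials is reproved in appendix~\ref{sec:finite}.

\section{Representations of 2D orthogonal groups}
\label{sec:representations}

The group $\OO(2)$ is generated by the rotations $r_{\theta}$ and one reflection $\sigma$. A real linear representation of $\OO(2)$, always assumed continuous and finite dimensional, has a \emph{harmonic decomposition}~\cite{GSS1988}
\begin{equation}\label{eq:V}
  \VV \simeq m_{-1}\HT{-1}\oplus m_{0}\HT{0}\oplus \HT{n_{1}} \oplus \dotsb \oplus\HT{n_{r}}, \qquad n_{s}\ge 1 .
\end{equation}
This means that $\VV$ is parameterized by $m_{-1}$ pseudo-scalars $\xi_{j}\in\RR$, by $m_{0}$ scalars $\lambda_{k}\in\RR$ and by $z_{1},\dotsc,z_{r}\in\CC$, in such a way that
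\begin{equation*}
  r_{\theta}:(\xi_{j},\lambda_{k},z_{s})\mapsto(\xi_{j},\lambda_{k},e^{in_{s}\theta}z_{s}),
  \qquad
  \sigma:(\xi_{j},\lambda_{k},z_{s})\mapsto(-\xi_{j},\lambda_{k},\zb_{s}).
\end{equation*}
The orders $n_{s}$ may be repeated. Every real representation of $\SO(2)$ is the restriction of such a representation, so both groups can be studied on~\eqref{eq:V}.

\begin{defn}
  The \emph{letters} are the functions $i\xi_{j}$, $\lambda_{k}$, $z_{s}$, $\zb_{s}$, of respective \emph{weights} $0$, $0$, $n_{s}$, $-n_{s}$. A \emph{monomial} $m$ is a product of letters, and its weight $w(m)$ is the sum of their weights.
\end{defn}

The letters are algebraically independent, and the monomials form a basis of the complex valued polynomials on $\VV$. We have
\begin{equation}\label{eq:action}
  m\circ r_{\theta}=e^{iw(m)\theta}\,m, \qquad m\circ\sigma=\ov{m},
\end{equation}
since this holds for each letter. Up to sign, $\ov{m}$ is a monomial, of weight $-w(m)$. This sign comes from the letters $i\xi_{j}$. We ignore it when we speak of divisors, or of the monomials which occur in a polynomial.

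\section{Invariants and monomials in 2D}
\label{sec:invariants}

\subsection{Invariant and covariant algebras}

For $G=\SO(2)$ or $G=\OO(2)$, let $\inv(\VV,G)$ be the algebra of real $G$-invariant polynomials on $\VV$. The \emph{covariant algebra} is $\cov(\VV,G):=\inv(\VV\oplus\RR^{2},G)$. It is obtained by adding a variable $z=x+iy$ of weight $1$, so all that follows applies to covariants as well.

\begin{defn}
  An \emph{integrity basis} is a finite family of non-constant homogeneous invariants which generates $\inv(\VV,G)$. It is \emph{minimal} if no member can be omitted. An invariant is \emph{reducible} if it is a sum, possibly empty, of products of two non-constant homogeneous invariants.
\end{defn}

\begin{rem}\label{rem:minimal}
  An integrity basis is minimal as soon as no non-trivial linear combination of its members is reducible. Indeed, if $J_{1}=P(J_{2},\dotsc,J_{N})$, then $P$ has no constant term, and moving its linear terms to the left-hand side produces such a combination.
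\end{rem}

\begin{lem}\label{lem:span}
  As $m$ runs over the monomials of weight zero, the polynomials $\Re m$ and $\Im m$ span $\inv(\VV,\SO(2))$, and the polynomials $\Re m$ span $\inv(\VV,\OO(2))$.
\end{lem}

\begin{proof}
  By~\eqref{eq:action}, a polynomial $f$ is $\SO(2)$-invariant if and only if all its monomials have weight zero. Writing $f=\Re f$ gives the first assertion. Since $\sigma$ fixes $\Re m$ and changes the sign of $\Im m$, writing $f=\frac12(f+f\circ\sigma)$ gives the second.
\end{proof}

\subsection{Irreducible monomials}

A monomial $a\neq1$ of weight zero is \emph{irreducible} if its only divisors of weight zero are $1$ and $a$. The monomials $i\xi_{j}$, $\lambda_{k}$ and $z_{s}\zb_{s}$ are irreducible. The other irreducible monomials are divisible by none of these, and so they come in pairs $\bm_{l}\ne\ov{\bm}_{l}$. They are the monomials $\prod_{s}z_{s}^{\alpha_{s}}\zb_{s}^{\beta_{s}}$ given by the irreducible solutions, with $\alpha\neq\beta$, of the Diophantine equation
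\begin{equation}\label{eq:diophantine}
  n_{1}(\alpha_{1}-\beta_{1})+\dotsb+n_{r}(\alpha_{r}-\beta_{r})=0, \qquad \alpha_{s},\beta_{s}\ge0 .
\end{equation}
We choose one monomial $\bm_{l}$ in each pair and set
\begin{equation*}
  \cA:=\{\,i\xi_{j},\ \lambda_{k},\ z_{s}\zb_{s},\ \bm_{l}\,\}.
\end{equation*}
This set is finite (appendix~\ref{sec:finite}). By induction on the degree, any monomial $m$ of weight zero is a product of irreducible ones, that is
\begin{equation}\label{eq:product}
  m=(\Re a_{1}\pm i\Im a_{1})\dotsm(\Re a_{N}\pm i\Im a_{N}), \qquad a_{1},\dotsc,a_{N}\in\cA .
\end{equation}

\section{Minimal integrity bases}
\label{sec:bases}

\subsection{$\SO(2)$ invariant algebras}

We begin with the hemitropic case, which is~\cite[Theorem 5.3]{DOADK}. The argument is the standard one.

\begin{thm}\label{thm:SO2}
  Let $\VV$ be as in~\eqref{eq:V}. The nonzero polynomials among $\Re a$ and $\Im a$, for $a\in\cA$, namely
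  \begin{equation*}
    \xi_{j},\quad \lambda_{k},\quad |z_{s}|^{2},\quad \Re\bm_{l},\quad \Im\bm_{l},
  \end{equation*}
  form a minimal integrity basis of $\inv(\VV,\SO(2))$.
\end{thm}

\begin{proof}
  They generate, by lemma~\ref{lem:span} and~\eqref{eq:product}. A non-trivial linear combination of them contains an irreducible monomial, whereas a reducible invariant contains none.
\end{proof}

\subsection{$\OO(2)$ invariant algebras}

To each irreducible monomial $a$, we attach the finite set of positive integers
\begin{equation*}
  W(a):=\{\,|w(u)| \;;\; u \text{ divides } a\,\}\setminus\{0\}.
\end{equation*}
Note that $W(\ov{a})=W(a)$ and $W(i\xi_{j})=\emptyset$. Since $w(a/u)=-w(u)$, each element of $W(a)$ is itself the weight of a divisor of $a$.

\begin{thm}\label{thm:O2}
  Let $\VV$ be as in~\eqref{eq:V}. The nonzero polynomials among
  \begin{equation}\label{eq:basis}
    \Re a \quad (a\in\cA), \qquad\qquad \Im a\,\Im b \quad \bigl(a,b\in\cA,\ W(a)\cap W(b)=\emptyset\bigr),
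  \end{equation}
  where pairs are unordered and $a=b$ is allowed, form a minimal integrity basis of $\inv(\VV,\OO(2))$. Explicitly, these are
  \begin{equation}\label{eq:list}
    \lambda_{k},\quad |z_{s}|^{2},\quad \Re\bm_{l},\quad \xi_{j}\xi_{j'},\quad \xi_{j}\Im\bm_{l},\quad \Im\bm_{p}\,\Im\bm_{q},
  \end{equation}
  the last family being restricted to the pairs such that $W(\bm_{p})\cap W(\bm_{q})=\emptyset$.
\end{thm}

The proof uses \emph{Lagrange's identity}: for all complex numbers $u,u',v,v'$,
\begin{equation}\label{eq:Lagrange}
  \Im(u\ov{u'})\,\Im(v\ov{v'})=\Re(u\ov{v})\,\Re(u'\ov{v'})-\Re(u\ov{v'})\,\Re(u'\ov{v}).
\end{equation}
This is the formula $\det A\,\det B=\det(A^{t}B)$, where $A$ and $B$ are the real $2\times2$ matrices with columns $u,u'$ and $v,v'$.

\begin{proof}[Proof of theorem~\ref{thm:O2}]
  \emph{Generation.} Each term in the real part of~\eqref{eq:product} has an even number of factors $\Im a_{t}$. By lemma~\ref{lem:span}, the algebra is thus generated by the invariants $\Re a$ and $\Im a\,\Im b$, for $a,b\in\cA$. If $W(a)$ and $W(b)$ have a common element $n$, we can write $a=u\ov{u'}$ and $b=v\ov{v'}$, where $u,u',v,v'$ are monomials of the same weight $n>0$. The four real parts in~\eqref{eq:Lagrange} are then non-constant invariants. Hence $\Im a\,\Im b$ is reducible, and is a polynomial in invariants of lower degree. By induction on the degree, all such products can be omitted.

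  \emph{Minimality.} By remark~\ref{rem:minimal} and lemma~\ref{lem:span}, we have to show that all coefficients $\alpha_{a}$ and $\beta_{ab}$ vanish in any relation
  \begin{equation}\label{eq:relation}
    \sum\alpha_{a}\Re a+\sum\beta_{ab}\Im a\,\Im b=\sum\gamma_{cd}\Re c\,\Re d .
  \end{equation}
  Here, the left-hand side runs over the nonzero members of~\eqref{eq:basis}, and $c,d$ are non-constant monomials of weight zero. Irreducible monomials occur only in the first sum, so every $\alpha_{a}$ is zero.

  Fix now a pair $\{a,b\}$ of the second sum. A divisor of $ab$ of weight zero is a product $uv$, where $u$ divides $a$, $v$ divides $b$ and $|w(u)|=|w(v)|$. As $W(a)\cap W(b)=\emptyset$, both weights are zero. By irreducibility, this divisor is therefore $1$, $a$, $b$ or $ab$. The same reasoning applies to each of the monomials
  \begin{equation}\label{eq:four}
    ab,\qquad a\ov{b},\qquad \ov{a}b,\qquad \ov{a}\ov{b}.
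  \end{equation}
  Hence, a term $\Re c\,\Re d$ or $\Im c\,\Im d$ of~\eqref{eq:relation} can contain one of them only if $c$ and $d$ are $a$ and $b$, up to order and to conjugation of either factor. In that case, it contains no monomial outside~\eqref{eq:four}. Keeping only these monomials in~\eqref{eq:relation}, we get
  \begin{equation*}
    \beta_{ab}\,\Im a\,\Im b=\gamma\,\Re a\,\Re b
  \end{equation*}
  for some $\gamma\in\RR$. If $a$ or $b$ is a letter $i\xi_{j}$, then $\Re a\,\Re b=0$. If not, both are among the $\bm_{l}$, and setting $z_{1}=\dotsb=z_{r}=1$ gives $\gamma=0$. In both cases, $\beta_{ab}=0$.
\end{proof}

\begin{exa}\label{ex:34}
  The common weight need not be the order of a variable of both monomials. For instance, $z_{2a}\zb_{2b}$ and $z_{3}^{4}\zb_{4}^{3}$, where the numerical subscript now indicates the order, have the divisors $z_{2a}$ and $z_{3}^{2}\zb_{4}$, both of weight $2$. Identity~\eqref{eq:Lagrange} becomes
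  \begin{equation*}
    \Im(z_{2a}\zb_{2b})\Im(z_{3}^{4}\zb_{4}^{3})
    =\Re(z_{2a}\zb_{3}^{2}z_{4})\Re(z_{2b}z_{3}^{2}\zb_{4}^{2})-\Re(z_{2a}z_{3}^{2}\zb_{4}^{2})\Re(z_{2b}\zb_{3}^{2}z_{4}).
  \end{equation*}
\end{exa}

The isotropic theorem in its original form~\cite[Theorem 5.5]{DOADK} follows, because its list contains ours.

\begin{cor}\label{cor:original}
  The invariants~\eqref{eq:list}, where the last family now runs over the pairs such that no $z_{s}\zb_{s}$ divides $\bm_{p}\bm_{q}$ or $\bm_{p}\ov{\bm}_{q}$, form an integrity basis of $\inv(\VV,\OO(2))$.
\end{cor}

\begin{proof}
  No $\bm_{l}$ is divisible by $z_{s}\zb_{s}$. So, for a pair excluded here, both $\bm_{p}$ and $\bm_{q}$ contain one of the letters $z_{s}$, $\zb_{s}$. Then $n_{s}\in W(\bm_{p})\cap W(\bm_{q})$, and the pair is also excluded in theorem~\ref{thm:O2}.
\end{proof}

\begin{rem}
  The products omitted from~\eqref{eq:basis} are reducible, so they belong to no minimal basis. Thus~\eqref{eq:basis} is the \emph{only} minimal basis that can be extracted from the family of all $\Re a$ and $\Im a\,\Im b$. In particular, it is what the cleaning algorithm returns. One also sees on~\eqref{eq:list} that adding scalars and pseudo-scalars to $\VV$ adds exactly $\lambda_{k}$, $\xi_{j}\xi_{j'}$ and $\xi_{j}\Im\bm_{l}$ to this basis, which is~\cite[Theorem 5.9]{DOADK}.
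\end{rem}

\section{Minimal bases for common constitutive tensors and laws}
\label{sec:applications}

This section is an illustration and is not needed for the proofs. For the spaces treated by computer in~\cite[Section 8]{DOADK}, we find by hand the products $\Im\bm_{p}\,\Im\bm_{q}$ of the minimal isotropic basis. In each case, they are the products tabulated there.

Below, $a$ and $b$ are two of the $\bm_{l}$, taken up to conjugation, with $W(a)\cap W(b)=\emptyset$. The \emph{type} of a monomial is the list of the weights of its letters. Each $\bm_{l}$ has letters of both signs, and never contains a letter together with its conjugate.

\subsection{Third-order and fourth-order tensors}

For the covariants of a general third-order tensor, the orders $n_{s}$ are $1,1,1,1,3$, including that of $z$. Every $\bm_{l}$ has a letter of order $1$, so $1\in W(\bm_{l})$ and no product remains.

For a general fourth-order tensor, the orders are $1,2,2,2,2,4$. The exponent of $z$ or $\zb$ in $\bm_{l}$ is even. Thus $2\in W(\bm_{l})$ whenever $\bm_{l}$ has a letter of order $1$ or $2$. This is always the case, and again no product remains.

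\subsection{Viscoelasticity and Hill elasto-plasticity}

For the covariants of two elasticity tensors, the orders are $1,2,2,4,4$. By the same observation, one of the two monomials is $z_{4a}\zb_{4b}$, for which $W=\{4\}$. The other has no letter of order $4$, so it is $z_{2a}\zb_{2b}$, $\zb_{2a}z^{2}$ or $\zb_{2b}z^{2}$. These satisfy $W\subset\{1,2\}$, and we get $3$ products.

\subsection{Piezoelectricity}

For the covariants of the coupled law, the orders are $1,1,1,2,2,3,4$. We may assume that $1\notin W(a)$. Then $a$ has no letter of order $1$. It has none of order $3$ either, since $3-2=4-3=1$. So $a$ is of type $(2,-2)$, with $W=\{2\}$ (one monomial), or of type $(2,2,-4)$, with $W=\{2,4\}$ (three monomials).

Hence $2\notin W(b)$. Thus $b$ has no letter of order $2$ and, by example~\ref{ex:34}, differs from $z_{3}^{4}\zb_{4}^{3}$. So we may assume that it has a letter of weight $1$. It then has no second letter of weight $1$ and none of weight $-3$. By parity, $b$ is of type $(1,-1)$, with $W=\{1\}$, or of type $(1,3,-4)$, with $W=\{1,3,4\}$. There are three monomials of each type, which gives $4\cdot3+1\cdot3=15$ products.

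\subsection{Twelfth-order totally symmetric tensors}

For the invariants of such a tensor, the orders are $2,4,\dotsc,12$. We divide all weights by $2$ and identify each monomial with its type.

Suppose first that $a=(3,3,-6)$, so that the condition is $3,6\notin W(b)$. If $b$ contains $5$, its negative letters are among $-1$ and $-4$ and neither is repeated, so $b=(5,-1,-4)$. If $b$ contains $4$ but not $\pm5$, its negative letters all equal $-2$, so $b=(4,-2,-2)$. Otherwise, $b=(2,-1,-1)$. All three satisfy the condition.

Suppose now that neither monomial is $(3,3,-6)$, and that $1\notin W(a)$.
\begin{itemize}
  \item If $a$ contains $3$, its negative letters are among $-5$ and $-6$. They do not all equal $-6$, since parity would give a second $3$. This forces $a=(2,3,-5)$. Then $b$ has only letters $\pm1,\pm4,\pm6$, and $2\in W(b)$, as $1+1$ or as $6-4$. This case is impossible.
  \item If $a$ contains $5$ but not $\pm3$, its negative letters all equal $-2$. Since $5-2-2=1$, this case is impossible too.
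  \item If all letters of $a$ are even, then $a$ is $(2,2,-4)$, $(2,2,2,-6)$, $(2,4,-6)$, $(4,4,-2,-6)$ or $(4,4,4,-6,-6)$, and $2,4\in W(a)$. The odd letters of $b$ have therefore the same sign, say positive, and its negative letters equal $-6$. The sum of two of its odd letters cannot be $2$, $4$, $8$ or $10$. Hence $b=(1,5,-6)$ and $a=(2,2,-4)$, whose sets $\{1,5,6\}$ and $\{2,4\}$ are disjoint.
\end{itemize}
We obtain the $4$ products
\begin{gather*}
  \Im(z_{12}\zb_{6}^{2})\Im(z_{10}\zb_{2}\zb_{8}),\qquad
  \Im(z_{12}\zb_{6}^{2})\Im(z_{8}\zb_{4}^{2}),\\
  \Im(z_{12}\zb_{6}^{2})\Im(z_{4}\zb_{2}^{2}),\qquad
  \Im(z_{12}\zb_{2}\zb_{10})\Im(z_{8}\zb_{4}^{2}).
\end{gather*}

\section{Conclusion}

For any real representation of $\SO(2)$ or $\OO(2)$, a minimal integrity basis of the invariant or covariant algebra can be read from the irreducible monomials. In the isotropic case, Lagrange's identity accounts for every redundant product, and a comparison of coefficients shows that the others are all needed. The irreducible solutions of~\eqref{eq:diophantine} still have to be listed, as in~\cite{DOADK}. Once this is done, it only remains to test whether the finite sets of integers $W(\bm_{p})$ and $W(\bm_{q})$ meet.

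\appendix

\section{Finiteness of the set of irreducible monomials}
\label{sec:finite}

The finiteness of $\cA$ goes back to Gordan~\cite{Gor1873}. We recall a proof by reordering, in the manner of Lambert~\cite{Lam1987}.

\begin{lem}
  Each $\bm_{l}$ has degree at most $2n$, where $n=\max_{s}n_{s}$.
\end{lem}

\begin{proof}
  List the $d$ letters of $\bm_{l}$ one at a time. Take a letter of positive weight if the total weight of those already listed is $\le0$, and one of negative weight otherwise. This is possible because the weights are nonzero and add up to zero. The successive totals $t_{0}=0,t_{1},\dotsc,t_{d-1}$ lie in $\{1-n,\dotsc,n\}$. They are distinct, since a repetition would give a divisor of weight zero other than $1$ and $\bm_{l}$. Hence $d\le2n$.
\end{proof}

\end{document}
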